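# The exact cyclicity of two-saddle loops in quadratic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilov and Iliev proved that at most three limit cycles bifurcate from a two-saddle loop of a quadratic Hamiltonian vector field under quadratic perturbations. They conjectured that the exact bound is two. We prove this conjecture and remove the Hamiltonian hypothesis: every two-saddle loop of every quadratic vector field has cyclicity one or two, according to the signs of the divergence at the saddles. We also prove the semi-global and global parts of the conjecture.

## 1. Introduction

A *two-saddle loop* of a planar vector field is a Jordan curve $\Gamma\subset\mathbb R^2$ made of two hyperbolic saddles $S_\pm$, an orbit from $S_-$ to $S_+$, and an orbit from $S_+$ to $S_-$. As in [GI], we require it to be monodromic: near each saddle, its interior $\Omega$ is a single hyperbolic sector.

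Let $X_0$ be a quadratic vector field and $K$ a compact set. The *cyclicity* of $K$ is the least $n$ such that, for some neighbourhood $W$ of $K$, every quadratic field close enough to $X_0$ has at most $n$ limit cycles in $W$.

### Previous results

For Hamiltonian $X_0$, the best bounds known to me are those of Gavrilov and Iliev [GI, Theorems 1, 3 and 5 of the arXiv version]. They obtain the bound **three** for:

1. the cyclicity of $\Gamma$;
2. the cyclicity of the closed period annulus bounded by $\Gamma$;
3. the total number of limit cycles of nearby quadratic fields, when the Hamiltonian has four distinct critical points and three distinct critical values.

They give an example with two limit cycles, and conjecture that **two** is the exact bound in all three statements. Li and Roussarie [LR] had earlier treated a restricted class of perturbations.

Żołądek [Z] obtained the bound two for zeros of Melnikov functions near two-saddle loops of quadratic centers. As explained in [GI], this does not bound the cyclicity, because of the "alien" limit cycles of [DR].

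Loops whose return map is not the identity are better understood. The cyclicity is one if both saddles are attracting or both are repelling [DRR], and it is at most two for generic loops (see [M2, R]). Marín and Villadelprat [MV] found the cyclicity of a different, unbounded class of quadratic polycycles, the hemicycles. For the current state of the problem on open period annuli, see [MZ].

### New results

**Theorem A.** *Let $\Gamma$ be a two-saddle loop of an arbitrary quadratic vector field $X_0$. Under quadratic perturbations, at most two limit cycles, counted with multiplicity, bifurcate from $\Gamma$. The cyclicity of $\Gamma$ is*

$$
\begin{cases}1&\text{if }\ \operatorname{div}X_0(S_+)\cdot\operatorname{div}X_0(S_-)>0,\\ 2&\text{otherwise.}\end{cases}
$$

*In particular, it is exactly two whenever $\Gamma$ bounds a period annulus, Hamiltonian or not.*

**Theorem B.** *Let $X_0$ be a quadratic Hamiltonian field with a two-saddle loop.*

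(a) *For every compact $K\subset\mathbb R^2$, every quadratic field close enough to $X_0$ has at most two limit cycles in $K$. In particular, the closed period annulus has cyclicity exactly two. If there are two period annuli, so does the union of their closures.*

(b) *If $X_0$ has four singular points, every quadratic field close enough to $X_0$ has at most two limit cycles in the whole plane. This bound is attained.*

Statement 3 also covers Hamiltonians whose period annulus is bounded by a homoclinic loop. For these the bound two was already known [GI, Section 5]. So Theorems A and B settle the whole conjecture. The main new content of Theorem A is the upper bound for loops bounding a period annulus, but the proof treats all loops at once.

The proof compares the two Dulac maps on a real interval. We use the classical technique of dividing by the equations of the center variety (see [R, MV]). The new step is Proposition 4: between a limit cycle and the separatrices, all critical points of the displacement function are nondegenerate and of the same type.

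Theorem A uses only standard facts about analytic differential equations. Theorem B uses two further published results, stated in Section 6.

## 2. Normal form

**Lemma 1.** *After an affine change of coordinates and a positive rescaling of time, both depending analytically on the field, every quadratic field near $X_0$ has the form*

$$
X_\mu:\quad\begin{cases}\dot x=P=\nu(1-y^2)+x(\alpha+\lambda y),\\ \dot y=Q=1-y^2+x(p+qx+\beta y),\end{cases}\tag{1}
$$

*with $\mu=(\alpha,\beta,\nu,\lambda,p,q)$ and $S_\pm=(0,\pm1)$. The parameter $\mu_0$ of $X_0$ satisfies $\nu_0=0$ and $\lambda_0>|\alpha_0|$. The loop consists of the segment $[S_-,S_+]$ and an arc in $x>0$. If $\alpha_0=0$, then $\beta_0=0$.*

*Proof.* Place the saddles at $(0,\pm1)$. On the line $L=\{x=0\}$, both components of the field are then multiples of $1-y^2$. Write $P|_L=\nu(1-y^2)$, and let $I$ be the open segment between the saddles.

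Suppose that $\nu_0\neq0$, say $\nu_0>0$. Then $L$ is not tangent to any separatrix at $S_\pm$. The flow crosses $I$ to the right and the two remaining rays of $L$ to the left.

A component of $L\cap\Omega$ would lie in $I$ or in one ray, so the flow would cross it in a single direction. The curve $\Gamma$ would cross $L$ in that same direction at both ends of the component. This holds also at a saddle end, since there the component lies in the hyperbolic sector. But an oriented Jordan curve crosses in opposite directions at the two ends of such a component. Hence $L\cap\Omega=\emptyset$.

Both connections therefore lie in one open half-plane. As they are disjoint, one of them is the separatrix adjacent to $I$ at both saddles. But the separatrices adjacent to $I$ are both unstable in $x>0$ and both stable in $x<0$. This contradiction proves that $\nu_0=0$.

Reflecting $y$ if necessary and rescaling time, we get $Q|_L=1-y^2$. The stable manifold of $S_+$ for $X_0$ lies in $L$, so one connection is $I$. We may assume that the other lies in $x>0$.

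Write $P=\nu(1-y^2)+x(\alpha+p_1x+\lambda y)$. The saddle conditions give $\lambda_0>|\alpha_0|$. The substitution $y\mapsto y+\varrho x$ removes $p_1$ if $p_1+\lambda\varrho-\nu\varrho^2=0$, and this equation has an analytic solution near $X_0$. A further rescaling of time gives (1).

Put

$$c=\lambda-2,\qquad s=-c/\lambda>-1,\qquad\gamma=s\nu .$$

Then $\operatorname{div}X_\mu=\alpha+\beta x+cy$, and in $x>0$

$$
\operatorname{div}(x^sX_\mu)=x^s\Big((s+1)\alpha+\beta x+\gamma\,\frac{1-y^2}{x}\Big).\tag{2}
$$

If $\alpha_0=0$, integrate (2) at $\mu_0$ over $\Omega\cap\{x>\epsilon\}$. The flux through the boundary is $O(\epsilon^{s+1})$. Hence $\beta_0\iint_\Omega x^{s+1}=0$, and $\beta_0=0$. ∎

Define

$$
\mathcal H=\{\alpha=\beta=c=0\},\qquad\mathcal R=\{\alpha=\beta=\nu=0\},
$$

$$
\sigma=|\alpha|+|\beta|+|c|,\qquad N=|\alpha|+|\beta|+|c\nu| .
$$

Fields in $\mathcal H$ are Hamiltonian. Fields in $\mathcal R$ are reversible under $y\mapsto-y$, and have the invariant line $L$ and the integrating factor $|x|^s$. So there are no limit cycles on $\mathcal H\cup\mathcal R=\{N=0\}$.

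## 3. The two Dulac maps

Let $\Sigma$ be a short segment of $y=0$ around the origin. Let $\Sigma'$ be a short segment transverse to the arc of $\Gamma$. If $\alpha_0=0$, take $\Sigma'$ in $y=0$ too; this is possible because then $P(x,0)=0$ at $\mu_0$.

Use the primitives of $\omega_\mu=Q\,dx-P\,dy$ that vanish on $\Gamma$ as coordinates $h$ on $\Sigma$ and $k$ on $\Sigma'$. Both increase towards $\Omega$. The separatrices of $S_\pm$ meet $\Sigma$ at $h_\pm(\mu)$ and $\Sigma'$ at $k_\pm(\mu)$. These functions are analytic and vanish at $\mu_0$.

Let $F_+:\Sigma\to\Sigma'$ be the forward transition past $S_+$, and $F_-:\Sigma\to\Sigma'$ the backward transition past $S_-$. Write

$$F_\pm(h)=k_\pm+D_\pm(t_\pm),\qquad t_\pm=h-h_\pm>0,$$

so that $D_\pm(0+)=0$. The closed orbits near $\Gamma$ correspond to the zeros of

$$\Delta=F_+-F_-\qquad\text{on}\qquad h_{\min}:=\max(h_+,h_-)<h<h_0,$$

where $h_0>0$ is small.

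On $\mathcal H$ the form $\omega_\mu$ is exact, so $F_+$ and $F_-$ are the same translation. On $\mathcal R$ we have $F_+=F_-$ by reversibility.

Let $r_\pm=1+\kappa_\pm$ be the modulus of the ratio of the negative to the positive eigenvalue of $\pm X_\mu$ at $S_\pm$. The trace there is $c\pm\alpha$, and the positive eigenvalue is $\lambda\pm\alpha+O(\nu)$. Hence

$$
\kappa_\pm=-\frac{c\pm\alpha}{\lambda\pm\alpha+O(\nu)},\qquad
\delta:=\kappa_+-\kappa_-=-\frac{4\alpha}{\lambda^2-\alpha^2}+O(\sigma|\nu|).\tag{3}
$$

From now on, $C$ denotes positive constants that do not depend on $\mu$ near $\mu_0$, on the point of the section, or on the small number $h_0$.

The next lemma is a weak form of known expansions of the Dulac map [M1, MV]. We prove it because we need complex parameters.

**Lemma 2.** *There are $\ell\in(0,\frac12]$ and a complex polydisc centered at $\mu_0$ such that, for small $t>0$,*

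$$D_\pm'(t)=t^{\kappa_\pm}e^{\rho_\pm(t)}=:1+g_\pm(t),$$

*where $\rho_\pm$ is holomorphic in $\mu$ on the polydisc and real for real $\mu$. Uniformly on the polydisc,*

$$|\rho_\pm|\le C,\qquad|\rho_\pm'|+|g_\pm|\le Ct^{\ell-1},\qquad|\rho_\pm''|\le Ct^{\ell-2}.$$

*Proof.* Drop the index. The separatrices are analytic in the point and the parameter. Straighten them and divide the field by a unit, to get

$$\dot u=u,\qquad\dot v=-v\,(r+f(u,v)),\qquad f(0,0)=0,$$

with the relevant sector equal to $u,v>0$. Linearizing the one-dimensional field on $u=0$ gives $f(0,v)=0$. Replacing $v$ by $v\exp\int_0^uf(z,0)\,dz/z$ then gives $f(u,0)=0$ as well. After a rescaling, $f$ is holomorphic for $|u|,|v|<3$ and $|f|\le C|uv|$. All these changes are holomorphic in $\mu$.

For a small polydisc there is $\epsilon>0$ such that $\operatorname{Re}\tau$ and $\operatorname{Re}(r\tau)$ are at least $\epsilon|\tau|$ on the sector $|\arg\tau|\le\pi/8$. Take $\zeta$ in this sector. Along the segment $\tau\in[0,\zeta]$, the solution starting at $(e^{-\zeta},1)$ is

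$$u=e^{\tau-\zeta},\qquad v=e^{-r\tau-w(\tau)},\qquad w'=f(u,v),\quad w(0)=0 .$$

As long as $|w|\le\frac12$, we have $|u|\le1$, $|v|\le2$ and $|w'|\le Ce^{-\epsilon|\zeta|}$. So for large $|\zeta|$ the solution exists on the whole segment, and $|w(\zeta)|\le C|\zeta|e^{-\epsilon|\zeta|}$.

The transition from $v=1$ to $u=1$ is therefore $u\mapsto u^r(1+O(|u|^{\epsilon/2}))$. It is holomorphic in $(u,\mu)$ for small $u$ with $|\arg u|<1$.

Now compose with the regular transitions from $\Sigma$ and to $\Sigma'$. These are holomorphic, with positive derivative for real $\mu$. Taking $\ell\le\min(\frac12,\frac\epsilon2,\inf\operatorname{Re}r)$, we obtain

$$D(t)=A(\mu)\,t^r\big(1+O(|t|^\ell)\big),\qquad|\arg t|<\tfrac34,$$

with $A(\mu_0)>0$. Cauchy's estimates give $D'(t)=rA\,t^{r-1}(1+O(|t|^\ell))$ for $|\arg t|<\frac12$. This bounds $g$ and shows that $\rho=\log(rA)+O(|t|^\ell)$. Cauchy's estimates then bound $\rho'$ and $\rho''$. ∎

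Put

$$d=h_--h_+=t_+-t_-,\qquad e=k_+-k_-+d .$$

The function $e$ vanishes on $\mathcal H\cup\mathcal R$, and

$$
\Delta=e+\int_0^{t_+}g_+\,dt-\int_0^{t_-}g_-\,dt.\tag{4}
$$

Let $Z$ be the direction in parameter space given by the vector field $x(\alpha_0+\lambda_0y)\,\partial_y$. Thus $\partial_Z=\alpha_0\partial_p+\lambda_0\partial_\beta$.

**Lemma 3.** *The function $d$ equals $\nu$ times a positive analytic function, and $\partial_Ze(\mu_0)<0$. For real $\mu$ near $\mu_0$ and small $t>0$,*

$$
|\rho_\pm|\le C\sigma,\qquad|\rho_\pm'|+|g_\pm|\le C\sigma t^{\ell-1},\qquad|\rho_\pm''|\le C\sigma t^{\ell-2},\tag{5}
$$

$$
|\rho_+-\rho_-|\le CN,\qquad|\rho_+'-\rho_-'|+|g_+-g_-|\le CNt^{\ell-1},\tag{6}
$$

$$
|e|+|\delta|\le CN,\qquad\sigma\le C(N+|\kappa_\pm|)\ \text{ for each sign},\tag{7}
$$

$$
N\le C\big(|e|+|\delta|+\sigma|d|\big).\tag{8}
$$

*Proof.* We use Melnikov's formula. Suppose that a connection crosses a section at time $0$, and perturb the field in a direction $Y$. The derivative of the coordinate of the unstable separatrix, minus that of the stable one, is

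$$
\int_{-\infty}^{\infty}\exp\Big(-\int_0^\tau\operatorname{div}X_0\Big)\,\omega_{\mu_0}(Y)\,d\tau.\tag{9}
$$

On the segment, $Y=(1-y^2)\partial_x$ gives $\omega_{\mu_0}(Y)=(1-y^2)^2$. So $\partial_\nu d(\mu_0)>0$. Since $d=0$ when $\nu=0$, the claim about $d$ follows. On the arc, the direction $Z$ gives $\omega_{\mu_0}(Y)=-P^2$. So $\partial_Ze(\mu_0)<0$.

Next let $\varphi$ be holomorphic on the polydisc, with $|\varphi|\le1$. Near $\mu_0$ the following hold, with $C$ independent of $\varphi$:

- if $\varphi$ vanishes on $\mathcal H$, then $|\varphi|\le C\sigma$;
- if $\varphi$ vanishes on $\mathcal H\cup\mathcal R$, then $|\varphi|\le CN$.

These are trivial when $\sigma(\mu_0)>0$ and $N(\mu_0)>0$, respectively. Otherwise they follow from Cauchy's estimates. For the second, note that $\varphi-\varphi|_{\alpha=\beta=0}=O(|\alpha|+|\beta|)$, and that $\varphi|_{\alpha=\beta=0}$ is divisible by $c\nu$. Vanishing at real points suffices, by the identity theorem.

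On $\mathcal H$ we have $\rho_\pm=g_\pm=0$. On $\mathcal R$ we have $\rho_+=\rho_-$ and $g_+=g_-$. For each fixed $t$, apply the two statements above to the functions of Lemma 2, divided by their bounds. This gives (5) and (6). In the same way $|e|\le CN$. The rest of (7) follows from (3).

By (3) and the claim about $d$, we have $|\alpha|+|c\nu|\le C(|\delta|+\sigma|d|)$. So (8) follows from

$$|\beta|\le C(|e|+|\alpha|+|c\nu|).$$

This is trivial if $\alpha_0\ne0$. If $\alpha_0=0$, then $\beta_0=0$ and $\partial_\beta e(\mu_0)\neq0$. The inequality then follows from the bound $|e|\le C(|\alpha|+|c\nu|)$ on $\beta=0$. ∎

## 4. The upper bound

Fix a real $\mu$ near $\mu_0$. Rename the indices $+,-$ as $1,2$ in such a way that $t_1\le t_2$. This choice does not depend on $h$. Put

$$
a=t_1,\quad b=t_2,\quad U=\log\frac1a,\quad V=\log\frac1b,\quad\theta=1-\frac ab,\quad G=\theta b^\ell=|d|\,b^{\ell-1}.
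$$

By taking $h_0$ and $|\mu-\mu_0|$ small, we make $b$ as small as we wish, and hence $U\ge V$ as large as we wish. Note that $|d|\le G\le\theta$, and that $G$ is nonincreasing in $h$.

We need the elementary inequalities

$$
\int_a^bt^{\ell-1}dt\le\frac G\ell,\qquad\int_a^bt^{\ell-2}dt\le2\theta a^{\ell-1},\tag{10}
$$

$$
\theta\le U-V\le2\theta U,\qquad V-\frac abU\ge(V-1)\theta.\tag{11}
$$

Both parts of (10) follow from $1-(a/b)^j\le\theta$ for $0<j\le1$. For (11), $U-V=-\log(1-\theta)$ is at least $\theta$. It is at most $2\theta$ if $\theta\le\frac12$, and at most $U\le2\theta U$ otherwise. Finally,

$$bV-aU=\int_a^b\Big(\log\frac1t-1\Big)dt\ge(b-a)(V-1).$$

The zeros of $\Delta'$, with their multiplicities, are those of

$$
E=\log F_1'-\log F_2'=-\kappa_1U+\kappa_2V+R,\qquad R=\rho_1(a)-\rho_2(b).\tag{12}
$$

Write $R=(\rho_1-\rho_2)(b)-\int_a^b\rho_1'$. Split $R'=dR/dh$ and the integrals in (4) in the same way. Then (5), (6) and (10) give

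$$
|\Delta-e|\le C(Nb^\ell+\sigma G),\qquad|R|\le C(N+\sigma G),\qquad a|R'|\le Ca^\ell(N+\sigma\theta).\tag{13}
$$

**Proposition 4.** *Let $h_0$ and $|\mu-\mu_0|$ be small enough, and let $N>0$. Suppose that $\Delta(h^*)=0$. Then at every zero of $E$ in $(h_{\min},h^*]$ we have $\kappa_2E'>0$.*

*Proof.* Let $h\le h^*$ be a zero of $E$. All quantities are evaluated at $h$ unless indicated otherwise.

*Step 1: use $\Delta(h^*)=0$.* By (13) and the monotonicity of $G$,

$$|e|\le C\big(N\,b(h^*)^\ell+\sigma G\big).$$

Insert this in (8), and use $|d|\le G$ and $\sigma\le C(N+|\kappa_2|)$. We get

$$N\le C\big(|\delta|+|\kappa_2|G\big)+CN\big(b(h^*)^\ell+G\big).$$

The last term is at most $N/2$. Using $G\le\theta$ and (7) once more, we obtain

$$
N+\sigma\theta\le C\big(|\delta|+|\kappa_2|\theta\big).\tag{14}
$$

*Step 2: use $E(h)=0$.* By (12), $(\kappa_1-\kappa_2)U=-\kappa_2(U-V)+R$. So (11), (13) and (14) give

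$$|\delta|U\le2|\kappa_2|\theta U+C\big(|\delta|+|\kappa_2|\theta\big).$$

Since $U$ is large, $|\delta|\le C|\kappa_2|\theta$. Then (14) becomes

$$
N+\sigma\theta\le C|\kappa_2|\theta.\tag{15}
$$

In particular $\kappa_2\theta\ne0$, because $N>0$.

*Step 3: the sign of $E'$.* We have $E'=\kappa_1/a-\kappa_2/b+R'$. Adding $E=0$ to $aUE'$ eliminates $\kappa_1$:

$$aUE'=\kappa_2\Big(V-\frac abU\Big)+R+aUR'.$$

Since $a^\ell U$ is bounded, (13) and (15) give $|R|+aU|R'|\le C|\kappa_2|\theta$. By (11),

$$\frac{aUE'}{\kappa_2}\ge(V-1-C)\,\theta>0,$$

because $V$ is large. ∎

**Proof of the upper bound in Theorem A.** We may assume that $N>0$. Suppose that $\Delta$ has three zeros counted with multiplicity, and let $h^*$ be the largest of them. By Rolle's theorem, $E$ has at least two zeros in $(h_{\min},h^*]$, counted with multiplicity.

By Proposition 4, all zeros of $E$ in this interval are simple, and $E'$ has the same sign at all of them. So there is at most one. This is a contradiction. ∎

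## 5. The exact value

We have $\operatorname{div}X_\mu(S_\pm)=\alpha\pm c$. By (3), the product of these divergences has the sign of $-\kappa_+\kappa_-$.

If $\kappa_+\kappa_-<0$ at $\mu_0$, then (12) gives $|E|\ge|\kappa_1|U+|\kappa_2|V-C>0$. So the cyclicity is at most one.

The lower bounds follow the classical construction for generic loops, due to Roitenberg (see [GI, Appendix]). The zeros found below are isolated, since $\Delta$ is analytic and not identically zero.

**One cycle when $\alpha_0\neq0$.** Here $r_+\neq r_-$, and $D_\pm(t)\sim A_\pm t^{r_\pm}$. Choose the sign in $\Phi=\pm\Delta$ so that, at $\mu_0$, we have $\Phi(h)>0$ for all small $h>0$. Fix an arbitrarily small $\hat h>0$. Then $\Phi(\hat h)>0$ for $\mu$ near $\mu_0$.

The limit $\Phi_0(\mu)$ of $\Phi$ as $h\downarrow h_{\min}$ is continuous in $\mu$, and equals $\pm e$ when $\nu=0$. By Lemma 3, it changes sign along the line $\mu_0+\epsilon Z$ at $\epsilon=0$. Where $\Phi_0<0$, there is a zero of $\Phi$ below $\hat h$.

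**Two cycles when $0<|\alpha_0|<|c_0|$.** Keep the same notation. Now $\kappa_+$ and $\kappa_-$ have the same sign. Let $\nu\neq0$ and $h\downarrow h_{\min}$. Then $F_2'$ has a finite positive limit, while $F_1'$ tends to $0$ if $\kappa_\pm>0$ and to $+\infty$ if $\kappa_\pm<0$. The sign of $\nu$ decides which of $F_\pm$ is $F_1$. So for one sign of $\nu$ we have $\Phi'<0$ near $h_{\min}$.

Fix a small $\epsilon_0>0$. Then fix $\nu$ of this sign, so small that $\Phi_0$ still has opposite signs at $\epsilon=\pm\epsilon_0$. Let $\epsilon_1\in(-\epsilon_0,\epsilon_0)$ be a boundary point of $\{\epsilon:\Phi_0>0\}$.

At $\epsilon_1$ we have $\Phi_0=0$, so $\Phi(\check h)<0$ for some $\check h\in(h_{\min},\hat h)$. For suitable $\epsilon$ near $\epsilon_1$ we therefore have

$$\Phi_0>0,\qquad\Phi(\check h)<0,\qquad\Phi(\hat h)>0 .$$

This gives two limit cycles.

**Two cycles whenever $|\alpha_0|\le|c_0|$.** Keep $\nu=0$, and move $(\alpha,c)$ slightly into the region $0<|\alpha|<|c|$. Restore $e=0$ by a small move in the direction $Z$, which changes neither $\alpha$ nor $c$. The previous construction applies at the new parameter, which is arbitrarily close to $\mu_0$.

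Finally, if $\Gamma$ bounds a period annulus, then $r_+=r_-$ at $\mu_0$. So $\alpha_0=0$, and the cyclicity is two. Theorem A is proved. ∎

## 6. Proof of Theorem B

The lower bounds follow from Theorem A, so we prove the upper bounds.

### 6.1. The unperturbed system

Now $\mu_0\in\mathcal H\cap\mathcal R$. In formulas about $X_0$ we write $p,q$ for $p_0,q_0$. We have $\omega_{\mu_0}=dH$, where

$$H=x\Big(1-y^2+\frac p2x+\frac q3x^2\Big).$$

The arc of $\Gamma$ meets $y=0$ at a simple root of $1+px/2+qx^2/3$. So it is an arc of a nondegenerate conic, and $\Omega$ is convex.

Scale $x$ so that the maximum $h_c$ of $H$ on $\Omega$ is attained at $O=(1,0)$. Then $p=-1-q$ and $q\le1$. The discriminant $(3q-1)(q-3)/12$ of the polynomial above is positive, so $q<\frac13$.

The singular points are $S_\pm$, the center $O$ and, if $q\ne0$, the point $(1/q,0)$. All are nondegenerate. If $q>0$, the last one is a saddle outside $\overline\Omega$. If $q<0$, it is a center, surrounded by a second two-saddle loop in $x\le0$.

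The reflection $x\mapsto-x$ preserves the form (1) and the quantities $c$ and $N$. It acts by

$$
(\alpha,\beta,\gamma)\mapsto(\alpha,-\beta,-\gamma).\tag{16}
$$

So everything proved for the right loop transfers to the left one.

For $0<h<h_c$, let $\Omega_h=\Omega\cap\{H>h\}$, and put

$$J_j(h)=\iint_{\Omega_h}x^j\,dx\,dy,\qquad\xi=J_1/J_0,\qquad\eta=J_{-1}/J_0 .$$

The function $\xi$ extends continuously to $h=0$, with $\xi(0)>0$. We use two published results.

**(F1)** A closed orbit of a quadratic system surrounds exactly one singular point [C].

**(F2)** On $(0,h_c)$, the function $\xi$ is strictly monotone, and every nontrivial linear combination of $1,\xi,\eta$ has at most two zeros, counted with multiplicity.

Fact (F2) is the known result for the open annulus. It is due to [ZZ], [I1] and [CLY] for $q>0$, $q=0$ and $q<0$, respectively; see the summary in [GI, Section 5]. We first extend it to the center.

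**Lemma 5.** *The functions $\xi,\eta$ are analytic on $(0,h_c]$, and $\xi'>0$ there. Moreover $\eta=f(\xi)$, where $f>0$, $f'<0$ and $f''>0$ on $(\xi(0),1]$.*

*Proof.* Put

$$u=x-1,\qquad\psi=\frac{2q}{3(1-q)}<\frac13,\qquad v=u\sqrt{1-\psi u},\qquad z=\frac{2(h_c-h)}{1-q}.$$

Then $H=h_c-\frac{1-q}2v^2-xy^2$. So, up to a constant factor independent of $j$, we have $J_j=\int x^{j-1/2}\sqrt{z-v^2}\,du$. Taking $v$ as the variable gives the convergent series

$$J_j=\text{const}\cdot z\Big(1+\frac{c_{j,2}}4z+\frac{c_{j,4}}8z^2+\cdots\Big).$$

By Lagrange inversion, $c_{j,n}$ is the coefficient of $u^n$ in $(1+u)^{j-1/2}(1-\psi u)^{-(n+1)/2}$. For $n=2$ and $n=4$, respectively,

$$c_{1,n}-c_{0,n}=\tfrac12(3\psi-1),\quad\tfrac5{16}(3\psi-1)(7\psi^2+1),$$

$$c_{1,n}-2c_{0,n}+c_{-1,n}=1,\quad\tfrac58(7\psi^2-6\psi+3).$$

Hence

$$\xi-1=\frac{3\psi-1}8z+O(z^2),\qquad\frac{\xi+\eta-2}{\xi-1}=\frac2{3\psi-1}-\frac54z+O(z^2).$$

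This gives $\xi'(h_c)>0$, $f'(1)<0$ and $f''(1)=20/(1-3\psi)>0$.

If $\xi'(\bar h)=0$ at an interior point, then by monotonicity $\xi-\xi(\bar h)$ has a zero of order at least three. This contradicts (F2). An interior zero of $f''$ also gives a combination with a triple zero. So $\xi'>0$ and $f''>0$ throughout, and $f'\le f'(1)<0$. ∎

### 6.2. Where the limit cycles go

Suppose that Theorem B fails. Then there is a sequence $\mu_n\to\mu_0$ such that each $X_{\mu_n}$ has three limit cycles, which in case (a) lie in a fixed disc. We pass to subsequences freely, and usually omit the index $n$. Since $N>0$, we may assume that

$$(\alpha,\beta,\gamma)/N\to(\alpha_*,\beta_*,\gamma_*)\ne0 .$$

By (F1), each cycle surrounds exactly one singular point, which has index one. This point tends to a center of $X_0$. In case (a) this is because it stays bounded. In case (b) it is because, by Bézout's theorem, the four singular points near those of $X_0$ are the only ones. So the cycles form a *right nest*, around a point $O_n\to O$, and possibly a *left nest* if $q<0$.

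A cycle of the right nest does not surround $S_\pm$. So it meets the open segments $(O_n,S_\pm)$ at some points $z_n^\pm$. There are two possibilities.

- One of the sequences $z_n^\pm$ has a limit in $\Omega$. Then the cycle tends to an oval of $H$ or to $O$. We call it *interior*.
- We have $z_n^\pm\to S_\pm$ for both signs. By convexity of $\Omega$, these points approach the saddles in directions strictly inside the hyperbolic sectors. So the cycle contains an orbit arc of the transition $F_+$ and one of $F_-$. A closed orbit meets each transversal at most once, so these two arcs make up the whole cycle. It thus corresponds to a zero $h_n\to0$ of $\Delta$. We call it a *boundary* cycle.

### 6.3. Interior cycles

Let $M(h)$ be the mean over $\Omega_h$ of $\alpha_*+\beta_*x+\gamma_*(1-y^2)/x$. The derivative of $y/x$ along $X_0$ is $(1-3y^2)/x+p+qx$, and its mean over $\Omega_h$ is zero. Therefore

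$$
M=\alpha_*+\beta_*\xi+\frac{\gamma_*}3\,(2\eta-p-q\xi).\tag{17}
$$

This is a nonzero affine function of $(\xi,\eta)$. The same formula holds for the left annulus, where the means $\xi$ and $\eta$ of $x$ and $1/x$ are both negative. The next lemma is standard; compare [I2].

**Lemma 6.** *The number of interior cycles in the right nest is at most the number of zeros of $M$ in $(0,h_c]$, counted with multiplicity.*

*Proof.* Take the horizontal line through the perturbed center, and let $u$ be the signed distance from that point. The displacement $\mathfrak d(u,\mu)$ of the return map is analytic on compact parts of $\Omega$, including $u=0$. It vanishes on $\mathcal H\cup\mathcal R$. So $\mathfrak d=\alpha\mathfrak d_1+\beta\mathfrak d_2+\gamma\mathfrak d_3$ with analytic $\mathfrak d_i$.

At points of $\mathcal R$, apply the Poincaré–Pontryagin formula with the integrating factor $x^s$. By (2), the derivatives of $\mathfrak d$ in $\alpha,\beta,\nu$ are a common factor times the integrals of

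$$(s+1)x^s,\qquad x^{s+1},\qquad s\,x^{s-1}(1-y^2)$$

over the interior of the oval. On $\mathcal R$ we also have $\partial_\nu\mathfrak d=s\,\mathfrak d_3$. Dividing by $s$ and letting $s\to0$ determines $\mathfrak d_3$ at $\mu_0$. We conclude that

$$\frac{\mathfrak d(u,\mu_n)}N\longrightarrow-\frac{(J_0M)\big(H(1+u,0)\big)}{H_x(1+u,0)}$$

locally uniformly, with all derivatives.

Rolle's theorem now gives the claim near each oval. A zero of $M$ of order $j\ge0$ at $h_c$ gives a zero of the limit of order $2j+1$ at $u=0$. The singular point accounts for one zero of $\mathfrak d$, and each small cycle for two. So at most $j$ cycles tend to $O$. ∎

### 6.4. Boundary cycles

Put $M_0=\alpha_*+\beta_*\xi(0)$.

**Lemma 7.** *The following hold for the right nest, for large $n$.*

(i) *If there is a boundary cycle, then $\gamma_*=0$. If moreover $M_0\neq0$, then $N=o(|c|)$ and $\gamma M_0<0$.*

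(ii) *If there are two boundary cycles, then $M_0=0$. If moreover $N=o(|c|)$, then $\gamma\alpha_*<0$.*

*Proof.* Write $e=\alpha e_1+\beta e_2+\gamma e_3$ with analytic $e_i$. The loop is oriented clockwise, so (9) gives

$$e_1(\mu_0)=\oint_\Gamma x\,dy=-|\Omega|,\qquad e_2(\mu_0)=-\oint_\Gamma xy\,dx=-|\Omega|\,\xi(0),$$

where $|\Omega|$ is the area. Hence

$$
e/N\to-|\Omega|M_0\qquad\text{if }\gamma_*=0.\tag{18}
$$

(i) At the boundary cycle, put $T=\int_{t_-}^{t_+}g_+\,dt$. By (4), (6) and (7),

$$
T=-e+o(N)=O(N).\tag{19}
$$

Suppose for the moment that $N=o(|c|)$. Then $\sigma\sim|c|$ and $\kappa_\pm\sim s$. By (5), $\log D_+'(t)=(1+o(1))\,s\log t$ uniformly between $t_-$ and $t_+$. Now $s\to0$, $t_\pm\to0$, and $|\exp z-1|\ge\frac12\min(1,|z|)$ for real $z$. So $-g_+/s\to+\infty$ uniformly on that interval. Since $t_+-t_-=d$, Lemma 3 gives

$$
T=-\gamma L_n\ \text{ with }L_n\to+\infty,\qquad\text{provided that }N=o(|c|).\tag{20}
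$$

If $\gamma_*\ne0$, then $N=O(|c\nu|)=o(|c|)$, and (20) contradicts (19). So $\gamma_*=0$, and $T/N\to|\Omega|M_0$ by (18) and (19).

If $M_0\neq0$, then (5) and (10) give $N\le C|T|\le C\sigma G=o(\sigma)$. As $\sigma\le N+|c|$, it follows that $N=o(|c|)$. Then (20) gives $\gamma M_0<0$.

(ii) Let $h^*$ be the larger of the two zeros of $\Delta$, and let $h<h^*$ be a zero of $E$ between them. For either labelling of the indices, (12) and (13) give, at $h$,

$$
\kappa_1\log(t_+/t_-)=\delta V+O(N+\sigma G).\tag{21}
$$

Since $|\log(t_+/t_-)|=U-V\ge\theta$, (7) and (21) give

$$\sigma\theta\le C(N+|\kappa_1|\theta)\le CNV+C\sigma\theta b^\ell .$$

Hence $\sigma\theta\le CNV$, and

$$\sigma G(h^*)\le\sigma G(h)\le CNVb^\ell=o(N).$$

Applying (13) at $h^*$ gives $e=o(N)$. By (i) and (18), $M_0=0$.

It follows that $\alpha_*\neq0$, since otherwise $\alpha_*=\beta_*=\gamma_*=0$. Also $\sigma|\nu|=o(N)$, because $\gamma_*=0$. So (3) gives $\delta/N\to-\alpha_*$, and $N=o(|\delta|V)$.

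If $N=o(|c|)$, then $\kappa_1\sim s$ and $\sigma G\le Cb^\ell|\kappa_1\log(t_+/t_-)|$. So (21) becomes

$$(1+o(1))\,s\log(t_+/t_-)=(1+o(1))\,\delta V.$$

The left side has the sign of $s\nu=\gamma$. The right side has the sign of $-\alpha_*$. ∎

### 6.5. Conclusion

One nest contains at least two of the three cycles. By symmetry, assume that it is the right nest.

**Case $\gamma_*\neq0$.** By Lemma 7(i), neither nest has a boundary cycle. By Lemmas 5 and 6, the right nest has exactly two cycles, and the line $M=0$ in the $(\xi,\eta)$-plane is a secant or a tangent of the graph of $f$.

This line has negative slope and meets the open first quadrant. So it misses the third quadrant. Thus $M$ has no zero on the left annulus or at its center, and the left nest is empty. There are only two cycles, a contradiction.

**Case $\gamma_*=0$.** Now $M=\alpha_*+\beta_*\xi$ has at most one zero in $[0,h_c]$, and a zero in $(0,h_c]$ is simple. So the right nest has at most one interior cycle. By Theorem A it has at most two boundary cycles. This leaves two possibilities.

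- There are two boundary cycles. Then $M(0)=M_0=0$ by Lemma 7(ii), so there is no interior cycle.
- There is one boundary cycle and one interior cycle. Then $M(\bar h)=0$ for some $\bar h>0$. So $M_0=\alpha_*\big(1-\xi(0)/\xi(\bar h)\big)$ is nonzero and has the sign of $\alpha_*$.

In both situations the right nest has exactly two cycles, and $\alpha_*\beta_*<0$. Moreover, by part (ii) or part (i) of Lemma 7, respectively,

$$
N=o(|c|)\quad\Longrightarrow\quad\gamma\alpha_*<0\ \text{ for large }n.\tag{22}
$$

The third cycle must lie in the left nest. There $\alpha_*+\beta_*x$ is nonzero and has the sign of $\alpha_*$. So, by Lemma 6, the third cycle is a boundary cycle, and the number $M_0$ of the left loop has the sign of $\alpha_*$.

Apply Lemma 7(i) after the reflection (16). It gives $N=o(|c|)$ and $(-\gamma)\alpha_*<0$. This contradicts (22), and Theorem B is proved. ∎
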